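\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsubsection}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{introrem}{Remark}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Rees}{\mathcal{R}}
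\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Nilp}{\mathrm{Nilp}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Win}{Win}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{A short proof of Drinfeld's algebraicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gardner and Madapusi proved that the stacks $\BT^{G,\mu}_n$ of $G$-torsors on the syntomification are smooth $p$-adic formal Artin stacks, as Drinfeld had conjectured. We give a short proof of this theorem, for every smooth affine $G$ over $\Z_p$, every $1$-bounded $\mu$, and all animated inputs. We then deduce their classification of truncated Barsotti--Tate groups over arbitrary $p$-adic bases, using Mondal's results over quasisyntomic rings.

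The main tool is a fiber product operation on frames that does not change the windows. Iterating it yields Grothendieck--Messing theory before any representability is known, and Artin's criterion then applies directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is to give a short proof of the main theorem of Gardner and Madapusi \cite{GM}, which settled a conjecture of Drinfeld \cite[Conjecture C.3.1]{Dr1}.

Let $G$ be a smooth affine group scheme over $\Z_p$, let $\OO=W(k)$ for a finite field $k$ of characteristic $p$, and let $\mu:\Gm\to G_\OO$ be a $1$-bounded cocharacter. Drinfeld and Bhatt--Lurie attach to a $p$-complete animated ring $R$ a formal stack $R^\syn$. For an $\OO$-algebra $R$, let $\BT^{G,\mu}_n(R)$ be the $\infty$-groupoid of $G$-torsors of type $\mu$ on $R^\syn\otimes\Z/p^n$ (Definition~\ref{def:BT}). The following is \cite[Theorem D]{GM}.

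\begin{introthm}\label{thm:main}
For every $n\ge1$, the functor $\BT^{G,\mu}_n$ is a quasi-compact $p$-adic formal Artin stack with affine diagonal, smooth of relative dimension $0$ over $\OO$. The maps $\BT^{G,\mu}_{n+1}\to\BT^{G,\mu}_n$ are smooth and surjective.
\end{introthm}

We also recover its principal application, \cite[Theorem 11.1.4]{GM}.

\begin{introthm}\label{thm:dieudonne}
Let $S$ be a $p$-adic formal scheme. Taking global sections gives an equivalence from the category of vector bundles on $S^\syn\otimes\Z/p^n$ with Hodge--Tate weights in $\{0,1\}$ to the category of $n$-truncated Barsotti--Tate groups over $S$. It is compatible with Cartier duality.
\end{introthm}

\begin{introrem}
The closest earlier work is the following.
\begin{itemize}
\item B\"ultel and Pappas \cite{BP} and Lau \cite{La2} developed $(G,\mu)$-displays over Witt vectors and over more general frames, extending Zink's theory \cite{Zi}.
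\item Drinfeld \cite{Dr1} treated $\BT^{G,\mu}_1$ on smooth $\F_p$-schemes.
\item The only previous proof of Theorem~\ref{thm:main} that we know is that of \cite{GM}. It compares $\BT_1^{G,\mu}\otimes\F_p$ with the stack of $G$-zips, and represents the fibers using a theorem of Bragg and Olsson \cite{BO}. It then argues by induction on $n$, and descends along $\Z_p\to\F_p$. Its Grothendieck--Messing theory relies on the representability already obtained in characteristic $p$.
\item Lau \cite{La3} has since shown that $\BT_n^{G,\mu}\otimes\F_p$ is a gerbe over the stack of truncated displays. Drinfeld \cite{Dr3} has proposed explicit models built from the sheared Witt vectors, for which see \cite{BMV}. Hoff and Lau \cite{HL} use these to classify untruncated $p$-divisible groups.
\end{itemize}
\end{introrem}

\begin{introrem}
Apart from standard algebraic geometry, the proof of Theorem~\ref{thm:main} uses Artin's criterion and the foundational facts about prismatic cohomology listed in \S\ref{ss:facts}. These facts involve neither $G$ nor $\mu$. Theorem~\ref{thm:dieudonne} needs in addition the results listed in \S\ref{ss:inputs}, chiefly Grothendieck's smoothness theorem and Mondal's fully faithful Dieudonn\'e functor over quasisyntomic rings.

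We do not reprove the other theorems of \cite{GM}, such as those on general $1$-bounded stacks. In particular we prove Grothendieck--Messing theory only for square-zero extensions.
\end{introrem}

\subsection{Method of proof}
We establish the deformation theory first, for all $n$ and $p$ at once and in mixed characteristic. There are three steps.

The first is a lifting principle. Locally on $R$, the space $\BT_n^{G,\mu}(R)$ depends only on a commutative square of rings
\[
\begin{CD} A @>{\varphi}>> A\\ @VVV @VVV\\ S @>>> A/d,\end{CD}
\]
where $A=\Prism_R/p^n$, $S=R/p^n$, and $d$ generates the prismatic ideal. We call such a square a frame, and the associated objects its windows. The ring $A^+=A\times_{A/d}S$ again carries a frame, and a formal argument shows that it has the same windows. For a map of frames over $S$ with fiber $K$, the map from $K$ to the fiber $K^+$ of the new map of frames is the divided Frobenius of $K$. If this operator is locally nilpotent, the two frames therefore become isomorphic after infinitely many iterations, and so they have the same windows (Proposition~\ref{prop:lifting}).

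Principles of this kind are due to Zink and Lau; see \cite{Zi}, \cite[Proposition 5.6]{La1}, and the animated version in \cite[\S5.9]{GM}. They assume that the map of frames is surjective, which fails for the prismatic cohomology of a square-zero extension. Ours has no such hypothesis, and this is why no prior representability is needed. The operation $A\mapsto A^+$ is modelled on the identity $W(R)=W(R)\times_{W(R)/p}R$ (see \cite{Mag} and \cite[\S5.4]{GM}), and its iteration was suggested by the sheared Witt vectors.

The second step checks that the divided Frobenius is locally nilpotent for a square-zero extension. This is a linear statement compatible with sifted colimits, so it reduces to a split extension. A split extension is graded, and the divided Frobenius multiplies weights by $p$ and kills classes of large weight. Gradings are used similarly for the complexes $\Z_p(i)$ in \cite[\S5]{AMMN}.

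The third step verifies Artin's axioms, of which only effectivity needs an idea. By deformation theory, Frobenius induces equivalences between the fibers of the map $\BT_n^{G,\mu}(B)\to\lim\BT_n^{G,\mu}(B/\mathfrak m^j)$. So we may invert Frobenius, after which $\Prism_B/p^n$ can be replaced by $W_n(B)$. Treating Frobenius as a nilpotent thickening is a device of Lau \cite{La1}, also used in \cite{HL}.

\subsection{Structure of the paper}
Sections~\ref{sec:notation} and~\ref{sec:prelim} fix notation and recall the foundations. Section~\ref{sec:rees} describes torsors on Rees stacks. The three steps occupy Sections~\ref{sec:frames}, \ref{sec:GM} and~\ref{sec:alg}. Theorem~\ref{thm:dieudonne} is deduced in Section~\ref{sec:BT}.

\section{Notation and conventions}\label{sec:notation}

\begin{enumerate}
\item Rings are animated unless called discrete, and all operations are derived. In particular $M/a$ is the cofiber of multiplication by $a$. Quotients of a discrete ring by an ideal, such as $B/\mathfrak m^j$ or $B/pB$, are the usual ones. We write $M^\wedge$ for the $p$-completion, $R_n=R/p^n$ for a ring, and $Y_n=Y\otimes\Z/p^n$ for a stack.

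\item $\Nilp$ is the $\infty$-category of $\OO$-algebras with $p$ nilpotent in $\pi_0$. A functor $Y$ on $\Nilp$ extends to $p$-complete rings by $Y(R)=\lim_m Y(R_m)$. It is a $p$-adic formal Artin stack with a given property if, for each $m$, its restriction to $\OO/p^m$-algebras is a derived Artin stack with that property.

\item For a smooth affine group scheme $H$, the stack $BH$ is an fpqc sheaf and commutes with filtered colimits. It preserves pullbacks along square-zero extensions. It carries maps with $j$-connective fiber to maps with $j$-connective fibers, for $j\ge1$.

\item An endomorphism $f$ of a complex $K$ is \textbf{locally nilpotent} if $\colim(K\xrightarrow{f}K\xrightarrow{f}\cdots)=0$. Equivalently, every element of $\pi_*K$ is killed by a power of $f$.

\item A filtered ring $\Fil^\bullet B$ always has $\Fil^iB=B$ for $i\le0$. Its Rees algebra is $T=\bigoplus_i\Fil^iB\cdot t^{-i}$, with $\Fil^iB$ in degree $i$, and its Rees stack is $\Rees(\Fil^\bullet B)=\Spec T/\Gm$. The locus $t\neq0$ is $\Spec B$. The map to the trivially filtered ring $\gr^0B$ gives $\Aff^1/\Gm\times\Spec\gr^0B\to\Rees(\Fil^\bullet B)$.

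\item\label{it:group} The cocharacter $\mu$ defines a $G$-torsor $\mathcal P_\mu$ on $B\mathbb G_{m,\OO}$. Conjugation by $\mu$ grades $\OO[G]$, so that automorphisms of $\mathcal P_\mu$ over $\Spec T/\Gm$ are graded maps $\OO[G]\to T$. Write $\mathfrak g=\operatorname{Lie}G_\OO=\bigoplus\mathfrak g_i$, with $\mathfrak g_i^\vee$ in degree $i$. That $\mu$ is \textbf{$1$-bounded} means $\mathfrak g_i=0$ for $i>1$.

Let $P=P_\mu^-$ and $U=U_\mu^+$ be the smooth subgroups attached to $\mu$ with Lie algebras $\mathfrak p=\mathfrak g_{\le0}$ and $\mathfrak g_1$. Multiplication $U\times P\to G_\OO$ is an open immersion \cite[Proposition 2.1.8]{CGP}. The ring $\OO[P]$ lives in degrees $\le0$. Graded Nakayama and a dimension count give $\OO[U]=\operatorname{Sym}(\mathfrak g_1^\vee)$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Square-zero extensions}\label{ss:sq}
A \textbf{square-zero extension} consists of a ring $R$, a connective $R$-module $M$, and a derivation $\partial:R\to R\oplus M[1]$. We denote it by $R'\to R$, where $R'=R\times_{R\oplus M[1]}R$.

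The space-valued functors $R'$ and $M$ are jointly conservative and commute with sifted colimits. They are corepresented by $(\Z[x],0,0)$ and $(\Z,\Z,0)$. Hence the $\infty$-category of square-zero extensions is freely generated under sifted colimits by the \textbf{standard extensions}
\[
\Z[x_1,\dots,x_a,y_1,\dots,y_b]/(y_1,\dots,y_b)^2\to\Z[x_1,\dots,x_a].
\]
The same holds over any base ring. Square-zero extensions are stable under base change along maps $R'\to C'$, and under pullback along maps $B\to R$.

\subsection{The syntomification}\label{ss:facts}

\subsubsection{}
Put $\OO_\infty=\OO[p^{1/p^\infty}]^\wedge$. Its prism $\Lambda$ is the $(p,\varpi)$-completion of $\OO[\varpi^{1/p^\infty}]$, with $\varphi(\varpi)=\varpi^p$. The map $\Lambda\to\OO_\infty$ sends $\varpi$ to $p$, and the prismatic ideal is generated by $d=p-\varpi^p$.

A \textbf{basic} ring is a $p$-nilpotent $\OO_\infty$-algebra that admits a map from some $\OO_\infty[y_i^{1/p^\infty}:i\in I]$ which is surjective on $\pi_0$. Basic rings are stable under quotients and filtered colimits. Discrete semiperfect $k$-algebras are basic, via $\OO_\infty\to k$.

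A \textbf{root cover} is a base change of $\Z[x_i:i\in I]\to\Z[x_i^{1/p^e}:i\in I]$, where $1\le e\le\infty$. For $R\in\Nilp$, adjoin all $p$-power roots of $p$ and of a set of generators of $\pi_0R$. This gives a root cover whose \v Cech conerve $R^\bullet$ consists of basic rings. For discrete $R$ we take all elements as generators. Then $R^\bullet$ is discrete, is functorial in $R$, and commutes with filtered colimits.

\subsubsection{}
For a ring $R$ one has $p$-adic formal stacks $R^\Prism$ and $R^\NN$, and natural maps
\[
j_\dR,\,j_\HT:R^\Prism\to R^\NN,\qquad x^\NN_\dR:\Aff^1/\Gm\times\Spf R\to R^\NN ;
\]
see \cite{Dr2,BL2,Bh}. The restriction of $x_\dR^\NN$ to $t\ne0$ is $j_\dR\circ x_\dR$, for a map $x_\dR:\Spf R\to R^\Prism$. The stack $R^\syn$ is the coequalizer of $j_\dR$ and $j_\HT$. We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The functors $R\mapsto R^\Prism$ and $R\mapsto R^\NN$ carry pushouts and sifted colimits to limits. They carry \'etale covers and root covers to surjections for the flat topology. See \cite[\S\S3, 6]{BL2} and \cite[\S\S5.3, 5.5]{Bh}.

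\item\label{F2} Every $\OO_\infty$-algebra $R$ has a Nygaard filtered prismatic cohomology $\Fil^\bullet\Prism_R$. This is a $(p,d)$-complete filtered $\mathbb E_\infty$-algebra over $\Lambda$, with a $\varphi$-semilinear filtered Frobenius $\Fil^\bullet\Prism_R\to d^\bullet\Prism_R$. Write $\varphi_i:\Fil^i\Prism_R\to\Prism_R$ for its components. The following hold; see \cite[\S\S4.1, 5.1, 5.6]{BL1} and \cite[\S7]{BL2}.
\begin{enumerate}[label=(\alph*)]
\item Modulo $(p,\varpi)$, each $\Fil^i\Prism_R$ commutes with sifted colimits in $R$, and $\Fil^i\Prism_{R[z^{1/p^\infty}]}=(\Fil^i\Prism_R)[z^{1/p^\infty}]$ with $\varphi(z)=z^p$.
\item We have $\gr^0\Prism_R=R^\wedge$, and there is a natural $R$-linear fiber sequence $R^\wedge\to\gr^1\Prism_R\to\LL^\wedge_{R/\OO_\infty}[-1]$.
\item $\Prism_R/d$ has a natural exhaustive increasing filtration with graded pieces $(\wedge^i\LL_{R/\OO_\infty})^\wedge[-i]$, for $i\ge0$.
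\item The projection $\Prism_R\to R^\wedge$ factors naturally as $\Prism_R\to R\Gamma(R^\Prism,\OO)\xrightarrow{x_\dR^*}R^\wedge$.
\end{enumerate}

\item\label{F3} If $R$ is basic, then $\Prism_R$ is an animated $\delta$-ring and the filtered Frobenius is a map of filtered animated rings. The stacks $R^\Prism$ and $R^\NN$ are the $(p,d)$-completions of $\Spec\Prism_R$ and $\Rees(\Fil^\bullet\Prism_R)$. The map $j_\dR$ is the inclusion of $t\neq0$, and $x^\NN_\dR$ comes from the projection to $\gr^0\Prism_R=R$. The map $j_\HT$ is the restriction to $u\ne0$ of the map
\[
\Rees(d^\bullet\Prism_R)=\Spec\bigl(\Prism_R[u,t]/(ut-d)\bigr)/\Gm\to\Rees(\Fil^\bullet\Prism_R)
\]
given by the filtered Frobenius. See \cite[Corollary 7.18]{BL2} and \cite[Theorem 5.5.10]{Bh}.

\item\label{F4} If $R$ is a semiperfect $k$-algebra, then $d=p$, and $\varphi$ is induced by the Frobenius of $R$. If $R$ is perfect, then $\Fil^\bullet\Prism_R=p^\bullet W(R)$. See \cite[\S\S4.6, 5.3]{BL1}.
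\end{enumerate}

\begin{remark}
The notes \cite{Bh} treat $R^\NN$ for quasisyntomic $R$. The animated case of \ref{F1} and \ref{F3} is written out in \cite[\S\S6.11--6.12]{GM}, but it is also a formal consequence. The covers in \ref{F1} are base changes of such covers of quasisyntomic rings; for an \'etale cover, lift along a henselian surjection from an ind-smooth ring.

In \ref{F3}, both sides carry sifted colimits to limits. Consider the semiperfectoid rings $C$, quasisyntomic over $\OO_\infty$, with a map to $R$. Their category has finite coproducts, hence is sifted, and it suffices to show that $\colim C=R$. The fiber of $\colim C\to R$ over $f$ is the classifying space of the category of factorizations $\OO_\infty[x]\to C\to R$ of $x\mapsto f$. Lift $f$ to some $C_0=\OO_\infty[y_i^{1/p^\infty}]^\wedge$ mapping to $R$. Let $C_1=C_0[y^{1/p^\infty}]^\wedge$, with $x\mapsto f+y$ and with all roots of $y$ mapping to $0\in R$. This factorization is quasisyntomic over $\OO_\infty[x]$. So the maps $C\to(C\otimes_{\OO_\infty[x]}C_1)^\wedge\leftarrow C_1$ stay in the category and contract it.
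\end{remark}

\begin{definition}\label{def:BT}
Let $R\in\Nilp$, and let $\mathcal S$ be a stack with a map from $\Aff^1/\Gm\times\Spec R$. A $G$-torsor on $\mathcal S$ has \textbf{type $\mu$} if its pullback to $B\Gm\times\Spec\kappa$ is isomorphic to $\mathcal P_\mu$ for every geometric point $R\to\kappa$. Write $\Bun^\mu(\mathcal S)$ for the space of such torsors. As in \cite[\S9.1]{GM}, we put
\[
X(R)=\BT_n^{G,\mu}(R)=\eq\bigl(j_\dR^*,\,j_\HT^*:\Bun^\mu(R^\NN_n)\rightrightarrows BG(R^\Prism_n)\bigr).
\]
By \ref{F1}, all three functors here satisfy descent for \'etale covers and root covers.
\end{definition}

\subsection{Nilpotence of the prismatic ideal}
The next lemma removes all completions from the discussion. Sharper statements are known in connection with the nilpotence of $v_1$ for $\Z/p^m$; see \cite{AKN}.

\begin{lemma}\label{lem:nilp}
If $R$ is basic, then $\varpi$ and $d$ are nilpotent in $\pi_0(\Prism_R/p^n)$, and the kernel of $\pi_0(\Prism_R/p^n)\to\pi_0R_n$ is a nil ideal.
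\end{lemma}
\begin{proof}
Frobenius induces a ring map $R\to\Prism_R/d$, so $p^m\in d\cdot\pi_0\Prism_R$ for some $m$. Let $S$ be the colimit perfection of $\pi_0(\Prism_R/p)$. By completeness, $\varpi$ lies in the Jacobson radical of $S$. The map of $\delta$-rings $\pi_0\Prism_R\to W(S)$ gives an equation
\[
p^m=(p-[\varpi^p])\textstyle\sum_ip^i[a_i]\quad\text{in }W(S).
\]
In $W(S[1/\varpi])$ the first factor is invertible, and dividing by it gives $a_m=-\varpi^{-p}$. So the unit $1+\varpi^pa_m$ of $S$ vanishes in $S[1/\varpi]$. Hence $S[1/\varpi]=0$, which proves the first claim. If $x\in\pi_0\Prism_R$ comes from $\Fil^1$, then $x^p\equiv\varphi(x)\equiv0$ modulo $(p,d)$. This proves the second.
\end{proof}

\section{Torsors on Rees stacks}\label{sec:rees}

This section contains our only use of $1$-boundedness. For discrete frames the result is essentially Lau's \cite[\S6.3]{La2}, and a more general form is proved in \cite[\S4.12]{GM}. We follow Lau in using the big cell.

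\subsection{The statement}
Let $\Fil^\bullet B$ be a filtered ring with Rees algebra $T$ and Rees stack $\Rees$. Assume that $\ol B=\gr^0B$ is an object of $\Nilp$, and that $\pi_0B\to\pi_0\ol B$ has nil kernel. Then $B$ and $\ol B$ have the same \'etale site, and the $\OO$-algebra structure lifts uniquely to $B$. In particular $\mathcal P_\mu$ pulls back to $\Rees$.

\begin{proposition}\label{prop:rees}
We have $\Bun^\mu(\Aff^1/\Gm\times\Spec\ol B)=BP(\ol B)$, and restriction gives an equivalence
\[
\Bun^\mu(\Rees)\xrightarrow{\ \simeq\ }BG(B)\times_{BG(\ol B)}BP(\ol B).
\]
\end{proposition}

\subsection{The proof}

\begin{lemma}\label{lem:loctriv}
A torsor of type $\mu$ on $\Rees$ is isomorphic to $\mathcal P_\mu$ \'etale locally on $\Spec B$.
\end{lemma}
\begin{proof}
The isomorphisms with $\mathcal P_\mu$ form a smooth affine scheme $\mathcal I$ over $\Rees$, and we seek a section. Sections lift along square-zero extensions of graded rings, because $\mathcal I$ is smooth and taking degree $0$ parts is exact. Using the Postnikov tower, we may thus replace $T$ by $\pi_0T$.

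Let $\mathfrak n=\ker(T\to\pi_0\ol B)$. It contains all homogeneous elements of nonzero degree, and its degree $0$ part is nil. Sections over $T/\mathfrak n$ are points of the $\Gm$-fixed locus of a smooth affine $\pi_0\ol B$-scheme. This locus is smooth by the lifting property, and its geometric fibers are nonempty by hypothesis. So after \'etale localization there is a section over $T/\mathfrak n$.

By finite presentation, we may now replace $T$ by a finitely generated graded $\OO$-subalgebra, and $\mathfrak n$ by its intersection with that subalgebra. The section lifts compatibly to all $T/\mathfrak n^j$. So it suffices to show that, in each degree $i$, we have $(\mathfrak n^j)_i=0$ for large $j$.

Choose finitely many homogeneous generators of $\mathfrak n$ that also generate $T$ over $T_0$. Then $(\mathfrak n^j)_i$ is spanned over $T_0$ by monomials of degree $i$ in at least $j$ generators. For large $j$, such a monomial has many factors of degree $0$, or many factors of each sign. Generators of degree $0$ are nilpotent. So is the product of elements $a,b$ of degrees $r>0$ and $-s<0$, since $a^sb^r\in\mathfrak n_0$. The nilradical of $T$ is nilpotent, so the monomial vanishes.
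\end{proof}

\begin{lemma}\label{lem:aut}
The space of automorphisms of $\mathcal P_\mu$ over $\Rees$ is $(\mathfrak g_1\otimes_\OO\Fil^1B)\times P(B)$.
\end{lemma}
\begin{proof}
An automorphism is an equivariant map $f:\Spec T\to G_\OO$. The complement of $f^{-1}(U\times P)$ is cut out by a homogeneous ideal of $\pi_0T$. It misses $\Spec\pi_0\ol B$, since fixed points map to the centralizer of $\mu$, which lies in $P$. So the ideal contains an element of degree $0$ that maps to $1\in\pi_0\ol B$. Such an element is a unit, and hence $f$ factors through $U\times P$.

Graded maps $\OO[U]=\operatorname{Sym}(\mathfrak g_1^\vee)\to T$ form the space $\mathfrak g_1\otimes\Fil^1B$. The ring $\OO[P]$ is a colimit of free graded algebras on generators of degree $\le0$, and $T\to B[t^{\pm1}]$ is an equivalence in those degrees. So graded maps $\OO[P]\to T$ form the space $P(B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rees}]
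The first claim follows from the two lemmas, applied to the trivial filtration on $\ol B$.

In the second claim, both sides are \'etale sheaves on $\Spec B$ whose objects are all locally isomorphic to the one given by $\mathcal P_\mu$. On the left this is Lemma~\ref{lem:loctriv}. On the right it holds because $G(B)\to G(\ol B)$ is surjective on $\pi_0$, by smoothness. It remains to compare automorphisms. A point of $G(B)$ that reduces into $P$ lies in $U\times P$. Therefore
\[
G(B)\times_{G(\ol B)}P(\ol B)=\fib\bigl(U(B)\to U(\ol B)\bigr)\times P(B)=(\mathfrak g_1\otimes\Fil^1B)\times P(B),
\]
which agrees with Lemma~\ref{lem:aut}.
\end{proof}

\section{Frames and windows}\label{sec:frames}

Here we prove the lifting principle, Proposition~\ref{prop:lifting}. Our frames carry less structure than those of \cite{La2} or \cite{GM}: there is no filtration, no $\delta$-structure, and no surjectivity condition.

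\subsection{Definitions}

\subsubsection{}
A \textbf{pair} is a map $A\to S$ of $p$-nilpotent rings, together with an $\OO$-algebra structure on $S$. Put
\[
\ZZ(A\to S)=BG(A)\times_{BG(S)}BP(S).
\]
Let $A$ be a $\Z[d]$-algebra with $p$ and $d$ nilpotent in $\pi_0A$, and suppose that $A/d$ is given an $\OO$-algebra structure. Apply Proposition~\ref{prop:rees} to the $d$-adic filtration and restrict to the locus $u\neq0$. This gives a map
\[
h:\ZZ(A\to A/d)\xleftarrow{\ \simeq\ }\Bun^\mu(\Rees(d^\bullet A))\to BG(A),
\]
natural in these data.

\begin{definition}
A \textbf{frame} $\ul A$ over $S\in\Nilp$ consists of a $\Z[d]$-algebra $A$, with $p$ and $d$ nilpotent in $\pi_0A$, and a commutative square of rings
\[
\begin{CD} A @>{\varphi}>> A\\ @VVV @VVV\\ S @>{\ol\varphi}>> A/d\end{CD}
\]
whose right arrow is the canonical one. The map $\varphi$ need not be $\Z[d]$-linear. We make $A/d$ an $\OO$-algebra through $\ol\varphi$, so that the square is a map of pairs $\Phi:(A\to S)\to(A\to A/d)$. A map of frames is a map of pairs, $\Z[d]$-linear on $A$, together with a homotopy making it commute with $\Phi$.

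The space of \textbf{windows} over $\ul A$ is
\[
\Win(\ul A)=\eq\bigl(\tau,\sigma:\ZZ(A\to S)\rightrightarrows BG(A)\bigr),
\]
where $\tau$ is the projection and $\sigma=h\circ\ZZ(\Phi)$.
\end{definition}

The functor $\Win$ commutes with filtered colimits of frames, since it is a finite limit of functors that do.

\begin{proposition}\label{prop:XisWin}
For $R\in\Nilp$, the maps $j_\dR$ and $x_\dR^\NN$ induce an equivalence
\begin{equation}\label{eq:BunN}
\Bun^\mu(R_n^\NN)\simeq BG(R_n^\Prism)\times_{BG(R_n)}BP(R_n).
\end{equation}
If $R$ is basic, the filtered Frobenius makes $\Prism_R/p^n\to R_n$ into a frame $\ul A(R)$, and $X(R)=\Win(\ul A(R))$.
\end{proposition}
\begin{proof}
By descent we may assume that $R$ is basic. By \ref{F3} and Lemma~\ref{lem:nilp}, $R_n^\NN$ is the Rees stack of $\Fil^\bullet\Prism_R/p^n$, and Proposition~\ref{prop:rees} applies to it. This gives \eqref{eq:BunN} and identifies $j_\dR^*$ with $\tau$. Naturality of that proposition for the filtered Frobenius identifies $j_\HT^*$ with $\sigma$.
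\end{proof}

\subsection{The lifting principle}

\subsubsection{}\label{sss:phidot}
Let $\ul B\to\ul A$ be a map of frames that is the identity on $S$, and put $K=\fib(B\to A)$. Consider the two squares
\[
(B\to S)\to(A\to S),\qquad (B\to B/d)\to(A\to A/d).
\]
The first has total fiber $K$. So does the second, via $\fib(A\to A/d)=A$ and $\fib(B\to B/d)=B$. Hence $\Phi$ induces an endomorphism $\dot\varphi$ of $K$, the \textbf{divided Frobenius}.

\begin{proposition}\label{prop:lifting}
If $\dot\varphi$ is locally nilpotent, then $\Win(\ul B)\to\Win(\ul A)$ is an equivalence.
\end{proposition}

The proof rests on one construction.

\begin{construction}
For a frame $\ul A$ over $S$, put $A^+=A\times_{A/d}S$. Then $\Phi$ factors as
\[
(A\to S)\xrightarrow{\ \alpha\ }(A^+\to S)\xrightarrow{\ \beta\ }(A\to A/d),
\]
where $\beta$ is a Cartesian square. Let $\iota:A\to A^+$ be the map underlying $\alpha$, and use it to make $A^+$ a $\Z[d]$-algebra. It induces $\ol\iota:(A\to A/d)\to(A^+\to A^+/d)$. Now $\Phi^+=\ol\iota\beta$ defines a frame $\ul A^+$ over $S$. The identities $\Phi^+\alpha=\ol\iota\beta\alpha=\ol\iota\Phi$ make $\alpha$ a map of frames $\ul A\to\ul A^+$. All of this is functorial in $\ul A$.
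\end{construction}

\begin{lemma}\label{lem:plus}
The map $\Win(\ul A)\to\Win(\ul A^+)$ is an equivalence.
\end{lemma}
\begin{proof}
Put $\rho=h\circ\ZZ(\beta):\ZZ(A^+\to S)\to BG(A)$. Then $\sigma=\rho\circ\ZZ(\alpha)$, and naturality of $h$ gives $\sigma^+=\iota_*\rho$. By the definition of $\ZZ$,
\[
\ZZ(A\to S)=BG(A)\times_{BG(A^+)}\ZZ(A^+\to S).
\]
So a window over $\ul A$ consists of a point $z\in\ZZ(A^+\to S)$, a point $y\in BG(A)$, and paths $\iota_*y\simeq\tau^+z$ and $\rho z\simeq y$. The space of choices of $y$ together with the second path is contractible. What remains is $z$ with a path $\iota_*\rho z\simeq\tau^+z$, which is a window over $\ul A^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
Let $K^+=\fib(B^+\to A^+)$. On total fibers, $\alpha$ and $\ol\iota$ both induce the map $\iota:K\to K^+$. The map $b:K^+\to K$ induced by $\beta$ is an equivalence, because $\beta$ is Cartesian. We have $\dot\varphi=b\iota$ and $\dot\varphi^+=\iota b$. Thus $b$ identifies $(K^+,\dot\varphi^+)$ with $(K,\dot\varphi)$, and it identifies $\iota:K\to K^+$ with $\dot\varphi$.

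Put $\ul A^\infty=\colim(\ul A\to\ul A^+\to\ul A^{++}\to\cdots)$, and define $\ul B^\infty$ likewise. By induction,
\[
\fib(B^\infty\to A^\infty)=\colim(K\xrightarrow{\dot\varphi}K\xrightarrow{\dot\varphi}\cdots)=0.
\]
So $\ul B^\infty\simeq\ul A^\infty$. By Lemma~\ref{lem:plus} and compatibility with filtered colimits, $\Win(\ul B)=\Win(\ul B^\infty)=\Win(\ul A^\infty)=\Win(\ul A)$.
\end{proof}

\section{Grothendieck--Messing theory}\label{sec:GM}

\subsection{The statement}

\begin{construction}\label{con:lift}
A ring map $R\to W(C)/p$ defines a map $\Spf C\to R^\Prism$, lying over the Cartier--Witt divisor $p$. The map $x_\dR$ arises in this way from the natural map $\eta:R\to W(R)/p$ induced by the Witt vector Frobenius. For discrete $p$-torsion-free $R$, the target is discrete and $\eta(r)=[r^p]$.

For a standard extension $R'\to R$, the map $\eta$ for $R'$ kills the ideal, and so factors through $R$. By \S\ref{ss:sq}, left Kan extension gives such a factorization $R\to W(R')/p$ for every square-zero extension. We obtain a natural diagonal $\tilde x_\dR:\Spf R'\to R^\Prism$ filling the square
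\[
\begin{CD}\Spf R @>{x_\dR}>> R^\Prism\\ @VVV @VVV\\ \Spf R' @>{x_\dR}>> R'^{\,\Prism}.\end{CD}
\]
\end{construction}

\begin{theorem}\label{thm:GM}
For a square-zero extension $R'\to R$ in $\Nilp$, pullback along $x_\dR^\NN$ and $\tilde x_\dR$ gives a Cartesian square
\[
\begin{CD}X(R') @>>> BP(R'_n)\\ @VVV @VVV\\ X(R) @>>> BP(R_n)\times_{BG(R_n)}BG(R'_n).\end{CD}
\]
\end{theorem}

\subsection{Nilpotence of the divided Frobenius}

\subsubsection{}
Let $R'\to R$ be any square-zero extension of $\OO_\infty$-algebras. Put $\Fil^iK=\fib(\Fil^i\Prism_{R'}\to\Fil^i\Prism_R)$ and $K=\Fil^0K$. By \ref{F2}(d), the map $\tilde x_\dR$ gives a natural factorization of maps of arrows
\begin{equation}\label{eq:factor}
(\Prism_{R'}\to R'^\wedge)\to(\Prism_R\to R'^\wedge)\to(\Prism_R\to R^\wedge).
\end{equation}
The first square has total fiber $K$, and the composite square has total fiber $\Fil^1K$. So we get a natural $\Prism_{R'}$-linear map $s:K\to\Fil^1K$. Put $\dot\varphi=\varphi_1s$. This is $\varphi$-semilinear, so it also acts on $K/(p,\varpi)$.

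\begin{lemma}\label{lem:weights}
The operator $\dot\varphi$ is locally nilpotent on $K/(p,\varpi)$. If $R'$ is basic, it is locally nilpotent on $K/p^n$.
\end{lemma}
\begin{proof}
We denote reduction modulo $(p,\varpi)$ by a bar. The functor $\colim_{\dot\varphi}\ol K$ commutes with sifted colimits of extensions, by \ref{F2}(a). So for the first claim we may assume that $R'=R\oplus M$ is a standard extension over $\OO_\infty$.

The map $R'\to R'[z^{1/p^\infty}]$ given by $r+m\mapsto r+zm$ is a coaction by maps of square-zero extensions. By \ref{F2}(a), it induces a coaction $N\to N[z^{1/p^\infty}]$ on each of the groups $N=\pi_i\ol{\Fil^jK}$ and $N=\pi_i\ol{\gr^jK}$. In other words, these groups are graded by weights $w\in\Z[1/p]_{\ge0}$. The natural linear maps between them, including $s$, preserve weights. We make three observations.

First, $\pi_i\ol K$ has no part of weight $0$. Indeed, the projection to weight $0$ is induced by the endomorphism $R'\to R\to R'$ of our extension. This factors through the extension $R=R$, for which $K=0$.

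Second, $\dot\varphi$ multiplies weights by $p$, because it is natural and $\varphi(z)=z^p$.

Third, for fixed $i$, the operator $\dot\varphi$ kills all classes in $\pi_i\ol K$ of sufficiently large weight. To see this, note that $R'/p$ is a flat base change of an $\F_p$-algebra of finite type. So each homotopy group of $\LL_{R'/\OO_\infty}/p$ is a finitely generated graded $R'$-module, and has bounded weights. The same holds for $R$. By \ref{F2}(b), the group $\pi_i\ol{\gr^1K}$ has bounded weights. If $x$ has larger weight, then $s(x)$ lifts to $\pi_i\ol{\Fil^2K}$. There $\varphi_1=d\varphi_2$ vanishes, since $d\in(p,\varpi)$.

Together these observations prove the first claim.

Now let $R'$ be basic and let $x\in\pi_i(K/p)$. By the first claim, some iterate $\dot\varphi^a(x)$ has the form $\varpi y$. Then $\dot\varphi^{a+b}(x)=\varpi^{p^b}\dot\varphi^b(y)$, which vanishes for large $b$ by Lemma~\ref{lem:nilp}. Finally, $K/p^n$ is an iterated extension of copies of $K/p$.
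\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GM}]
All four corners satisfy descent for root covers of $R'$. So we may assume that $R'$, and hence $R$, is basic. Put $A=\Prism_R/p^n$. The composite
\[
(A\to R'_n)\to(A\to R_n)\xrightarrow{\Phi}(A\to A/d)
\]
defines a frame $\ul{\widetilde A}$ over $R'_n$, and \eqref{eq:factor} gives maps of frames $\ul A(R')\to\ul{\widetilde A}\to\ul A(R)$.

The first map is the identity on $R'_n$, and its divided Frobenius is the operator $\dot\varphi$ on $K/p^n$. By Lemma~\ref{lem:weights} and Propositions~\ref{prop:XisWin} and~\ref{prop:lifting}, we have $X(R')=\Win(\ul{\widetilde A})$.

The maps $\tau$ and $\sigma$ for $\ul{\widetilde A}$ factor through those for $\ul A(R)$. Hence $\Win(\ul{\widetilde A})\to X(R)$ is a base change of $\ZZ(A\to R'_n)\to\ZZ(A\to R_n)$. By the definition of $\ZZ$, this is in turn a base change of the right vertical arrow in the theorem.
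\end{proof}

\subsection{The tangent complex}
A point $x\in X(R)$ gives a $P$-torsor over $R_n$. Twisting $\mathfrak g/\mathfrak p$ by it gives a finite projective $R_n$-module $\mathfrak t_x$. As an $R$-module, $\mathfrak t_x$ is locally a sum of copies of $R/p^n$. So it is perfect, with Tor amplitude in homological degrees $[0,1]$ and Euler characteristic $0$. Its formation commutes with base change.

\begin{corollary}\label{cor:def}
\leavevmode
\begin{enumerate}
\item For a square-zero extension $C'\to C$ and any map $B\to C$ in $\Nilp$, we have $X(B\times_CC')=X(B)\times_{X(C)}X(C')$.
\item $X$ has a cotangent complex over $\OO$, whose value at $x\in X(R)$ is the $R$-linear dual of $\mathfrak t_x$.
\item For a square-zero extension $R'\to R$ by $M$, the fiber of $X(R')\to X(R)$ over $x$ is naturally a nonempty torsor under $\mathfrak t_x\otimes_RM$.
\end{enumerate}
\end{corollary}
\begin{proof}
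Claim (1) holds for $R\mapsto BP(R_n)$ and for $R\mapsto BG(R_n)$. So the right vertical arrow of Theorem~\ref{thm:GM} for $B\times_CC'\to B$ is a base change of the one for $C'\to C$. By naturality, the same is true of the left vertical arrows. This proves (1).

For a trivial extension $R'=R\oplus M$, naturality shows that $\tilde x_\dR$ is the composite $\Spf R'\to\Spf R\to R^\Prism$. By the theorem, the fiber of $X(R')\to X(R)$ over $x$ is then the relative tangent space of $BP\to BG$ with coefficients in $M/p^n$. This is $\mathfrak t_x\otimes_{R_n}M/p^n=\mathfrak t_x\otimes_RM$, which proves (2).

By (1) and (2), the fiber in (3) is a space of paths between two points of the connected space $\mathfrak t_x\otimes_RM[1]$.
\end{proof}

\section{The algebraicity theorem}\label{sec:alg}

\subsection{Artin's criterion}
We use the criterion in the following form.

\begin{theorem}[Artin, Hall, Lurie]\label{thm:artin}
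Let $Y$ be an \'etale sheaf on $\OO/p^m$-algebras with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $Y$ preserves pullbacks along square-zero extensions, and has a perfect cotangent complex whose dual is connective.
\item On discrete rings, $Y$ takes $1$-truncated values and commutes with filtered colimits.
\item $Y(R)=\lim_jY(\tau_{\le j}R)$ for all $R$.
\item $Y(B)=\lim_jY(B/\mathfrak m^j)$ for every complete Noetherian local ring $(B,\mathfrak m)$ with finite residue field.
\end{enumerate}
Then $Y$ is a smooth derived Artin stack over $\OO/p^m$.
\end{theorem}
\begin{proof}
By \cite[Theorem A]{Ha}, a stack in groupoids over an excellent scheme is algebraic and locally of finite presentation if it is limit preserving, homogeneous and effective, its automorphism and deformation functors are coherent, and it has a coherent obstruction theory. For the restriction of $Y$ to discrete rings, the first three conditions follow from (b), (a) and (d). If $\mathfrak t$ is the tangent complex, the two functors are $\pi_1(\mathfrak t\otimes-)$ and $\pi_0(\mathfrak t\otimes-)$, which are coherent since $\mathfrak t$ is perfect. All obstructions vanish since $\mathfrak t$ is connective.

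By \cite[Theorem C.0.9]{TV}, a derived stack is Artin if its classical truncation is Artin, it has a cotangent complex, it is infinitesimally cartesian, and it satisfies (c). So $Y$ is a derived Artin stack. It is smooth because $\mathfrak t$ is connective.
\end{proof}

For $Y=X$, condition (a) is Corollary~\ref{cor:def}. We now check the others.

\subsection{Finiteness properties}

\begin{lemma}\label{lem:perfect}
On perfect $k$-algebras, $X$ is the \'etale quotient stack $[\mathsf G_n/\mathsf H_n]$ of a perfect affine scheme by a perfect affine group scheme, where $\mathsf G_n(S)=G(W_n(S))$.
\end{lemma}
\begin{proof}
By \ref{F3} and \ref{F4}, $S_n^\NN$ is the Rees stack of a filtration on $W_n(S)$ with $\Fil^1\simeq W_n(S)$. By Lemma~\ref{lem:loctriv}, a point of $X(S)$ is \'etale locally given by $\mathcal P_\mu$ and a gluing isomorphism, that is, by an element of $\mathsf G_n(S)$. By Lemma~\ref{lem:aut}, the group $\mathsf H_n(S)=\Aut(\mathcal P_\mu)$ has underlying set $(\mathfrak g_1\otimes W_n(S))\times P(W_n(S))$. Both functors are perfections of Greenberg transforms of affine schemes.
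\end{proof}

\begin{lemma}\label{lem:fp}
On discrete rings, $X$ takes $1$-truncated values and commutes with filtered colimits.
\end{lemma}
\begin{proof}
By \ref{F2}(a) and Lemma~\ref{lem:nilp}, the frame $\ul A(R)$ commutes with filtered colimits of basic rings. Hence so does $X$.

Let $R$ be discrete and basic. Then $R_{\mathrm{red}}$ is perfect, and it is the filtered colimit of the rings $R/J$ for nilpotent ideals $J$. By Corollary~\ref{cor:def}(3), each map $X(R)\to X(R/J)$ has $1$-truncated fibers. So the same holds for $X(R)\to X(R_{\mathrm{red}})$, and $X(R)$ is $1$-truncated by Lemma~\ref{lem:perfect}.

For an arbitrary discrete $R$, we have $X(R)=\operatorname{Tot}X(R^\bullet)$, where $R^\bullet$ comes from the functorial root cover. Both claims follow, because totalization of $1$-truncated spaces commutes with filtered colimits.
\end{proof}

\begin{lemma}\label{lem:nilcomplete}
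For all $R\in\Nilp$ we have $X(R)=\lim_jX(\tau_{\le j}R)$.
\end{lemma}
\begin{proof}
Root covers are flat, so they commute with truncation, and we may assume that $R$ is basic. Then $N=\LL_{R/\OO_\infty}[-1]$ is connective, and the graded pieces in \ref{F2}(c) are the derived divided powers $\Gamma^i_R(N)$. The map $R\to\tau_{\le j}R$ induces a map on $N$ with $j$-connective fiber, and derived divided powers preserve the connectivity of maps. So the connectivity of the induced map on $\Prism_R/d$ tends to infinity with $j$. By Lemma~\ref{lem:nilp}, the same holds for $\Prism_R/p^n$. It therefore holds for $X(R)$, which is a finite limit of the spaces $BG(\Prism_R/p^n)$, $BG(R_n)$ and $BP(R_n)$.
\end{proof}

\subsection{Effectivity}
Fix a multiple $e\ge n$ of $[k:\F_p]$, and put $q=p^e$. Let $\theta$ denote the $q$-th power endomorphism of a discrete $k$-algebra.

\begin{lemma}\label{lem:witt}
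For discrete $k$-algebras $R$, the endomorphism of $BG(R_n^\Prism)$ induced by $\theta$ factors naturally through $BG(W_n(R))$.
\end{lemma}
\begin{proof}
The functor $R\mapsto BG(W_n(R))$ is the classifying stack of the Greenberg transform of $G$, which is a smooth affine group scheme. So it satisfies flat descent, and we may assume that $R$ is semiperfect. By \ref{F3} and \ref{F4}, it suffices to factor the endomorphism $\varphi^n$ of $\Prism_R/p^n$ naturally through $W_n(R)$.

For any ring $C$, the ghost map $W_n(C)\to C/p^n$, given by $\sum_{i<n} p^ia_i^{p^{n-1-i}}$, factors naturally through $W_n(C/p)$. This is clear for polynomial rings over $\Z$, and follows in general by sifted colimits. Consider the composite
\[
\Prism_R\to W_n(\Prism_R)\to W_n(R)\xrightarrow{W_n(\ol\varphi)}W_n(\Prism_R/p)\to\Prism_R/p^n,
\]
where the first map comes from the $\delta$-structure. The last ghost component of that map is $\varphi^{n-1}$, and $\Prism_R\to R\xrightarrow{\ol\varphi}\Prism_R/p$ is the reduction of $\varphi$. So the composite is the reduction of $\varphi^n$. Naturality for $k\to R$ shows that $W_n(R)\to\Prism_R/p^n$ is a map of $\Z/p^n$-algebras. Extending $\Prism_R\to W_n(R)$ linearly to $\Prism_R/p^n$ now gives the factorization.
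\end{proof}

\begin{proposition}\label{prop:effective}
Let $(B,\mathfrak m)$ be a complete Noetherian local $\OO/p^m$-algebra with finite residue field. Then $X(B)=\lim_jX(B/\mathfrak m^j)$.
\end{proposition}
\begin{proof}
For a functor $Y$ and a finite discrete $B$-algebra $C$, put $\widehat Y(C)=\lim_jY(C/\mathfrak m^jC)$. Fix a point of $\widehat X(B)$, and let $E(C)$ be the fiber of $X(C)\to\widehat X(C)$ over its image. We must show that $E(B)$ is contractible.

\emph{Step 1: $E$ inverts surjections with nilpotent kernel.} It suffices to treat $C'\to C$ with square-zero kernel $J$. Let $J_j$ be the kernel of $C'/\mathfrak m^jC'\to C/\mathfrak m^jC$, so that $J=\lim J_j$. For $x\in X(C)$ the complex $\mathfrak t_x$ is perfect, and so $\mathfrak t_x\otimes J=\lim\mathfrak t_x\otimes J_j$. By Corollary~\ref{cor:def}(3), we get $X(C')=X(C)\times_{\widehat X(C)}\widehat X(C')$, as required. In particular we may assume that $pB=0$.

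\emph{Step 2: $E$ inverts $\theta:B\to B$.} Let $x_1,\dots,x_r$ generate $\mathfrak m$. Then $\theta$ factors as
\[
B\to C=B[y_1,\dots,y_r]/(y_i^q-x_i)\to B,
\]
where the second map sends $b$ to $b^q$ and $y_i$ to $x_i$. That map is surjective because the residue field is perfect. Its kernel is nilpotent because $q$-th powers in $C$ lie in $B$. So $E$ inverts it.

The first map is a finite root cover, so $E(B)=\operatorname{Tot}E(C^{\otimes_B(\bullet+1)})$. The multiplication maps $C^{\otimes_B(i+1)}\to C$ have nilpotent kernel. By Step 1 the cosimplicial space is constant, and hence $E(B)=E(C)$.

\emph{Step 3.} The ideals $\mathfrak m$ and $\theta(\mathfrak m)B$ define the same topology. So Step 2, applied to all points of $\widehat X(B)$, says that $\theta$ acts on the arrow $X(B)\to\widehat X(B)$ by a Cartesian square. This arrow is then a base change of its colimit along $\theta$. It remains to show that
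\begin{equation}\label{eq:colim}
\colim_\theta Y(B)\to\colim_\theta\widehat Y(B)
\end{equation}
is an equivalence for $Y=X$.

By Definition~\ref{def:BT} and \eqref{eq:BunN}, $X(R)$ is a finite limit of the spaces $BG(R_n)$, $BP(R_n)$ and $BG(R_n^\Prism)$. So it suffices to treat these three functors. For a smooth affine group $H$ we have $BH(B)=\widehat{BH}(B)$. For a $k$-algebra $R$ we have $R_n=R\oplus R[1]$, so the fibers of $BH(R_n)\to BH(R)$ are shifts of finite projective $R$-modules. Hence the first two functors already satisfy $Y(B)=\widehat Y(B)$. For the third, Lemma~\ref{lem:witt} shows that the endomorphism $\theta$ of the arrow $Y(B)\to\widehat Y(B)$ factors through the equivalence $BH(B)\to\widehat{BH}(B)$, where $H$ is the Greenberg transform of $G$. So \eqref{eq:colim} is an equivalence in this case too.
\end{proof}

\subsection{Representability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
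By Corollary~\ref{cor:def}, Lemmas~\ref{lem:fp} and~\ref{lem:nilcomplete}, and Proposition~\ref{prop:effective}, Theorem~\ref{thm:artin} applies to $X$ over each $\OO/p^m$. So $X$ is a smooth $p$-adic formal Artin stack. Its relative dimension is the Euler characteristic of $\mathfrak t_x$, which is $0$.

By Lemma~\ref{lem:perfect}, the affine scheme $\mathsf G_n$ surjects onto $X$. Hence $X$ is quasi-compact.

Let $x,y\in X(B)$ with $B$ discrete, and let $Z$ be the classical algebraic space of isomorphisms between them. Let $Z'$ and $S$ be the perfections of $Z\otimes k$ and $B/pB$. By Lemma~\ref{lem:perfect}, \'etale locally on $S$ the space $Z'$ is the transporter in $\mathsf H_{n,S}$ between two points of $\mathsf G_n$. So $Z'$ is affine. The map $Z'\to Z$ is integral and surjective, so $Z$ is affine by Chevalley's theorem \cite[Theorem 8.1]{Ry}. Affineness can be checked on classical truncations, so $X$ has affine diagonal.

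The square in Theorem~\ref{thm:GM} is compatible with change of $n$. So the tangent map of $\BT_{n+1}^{G,\mu}\to\BT_n^{G,\mu}$ at $x$ is $\mathfrak t_x\to\mathfrak t_x\otimes_{R_{n+1}}R_n$. Its fiber is connective, so the transition map is smooth. It is surjective by Lemma~\ref{lem:perfect}, because $G(W_{n+1}(\kappa))\to G(W_n(\kappa))$ is surjective for every algebraically closed field $\kappa$ over $k$.
\end{proof}

\section{Truncated Barsotti--Tate groups}\label{sec:BT}

We now deduce Theorem~\ref{thm:dieudonne}. That smoothness should carry the quasisyntomic theory over to all bases was anticipated in the introduction of \cite{Mo}, and shortcuts of this kind are suggested in \cite[\S11.5]{GM}.

\subsection{The inputs}\label{ss:inputs}
Let $\mathcal{BT}_n(R)$ be the category of $n$-truncated Barsotti--Tate groups over $R$. Let $\mathcal V_n(R)$ be the $\infty$-category of vector bundles on $R_n^\syn$ with Hodge--Tate weights in $\{0,1\}$, where the Breuil--Kisin twist $\OO\{1\}$ has weight $1$. Write $\BT_n$ and $V_n$ for the underlying stacks of groupoids. For $\MM\in\mathcal V_n(R)$, define a functor on $R$-algebras by
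\[
\GG(\MM)(C)=\tau^{\le0}R\Gamma(C_n^\syn,\MM).
\]
The stack $V_n$ is the disjoint union of the stacks $\BT_n^{\GL_h,\mu_r}$, where $\mu_r(z)=\operatorname{diag}(z,\dots,z,1,\dots,1)$ has $r$ entries $z$. By Theorem~\ref{thm:main}, it is smooth of relative dimension $0$.

Call a ring \textbf{good} if it is quasisyntomic and is either $p$-torsion-free or an $\F_p$-algebra. We use the following results.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} (Grothendieck \cite{Il}.) $\BT_n$ is a smooth Artin stack of relative dimension $0$.
\item\label{B2} (Mondal \cite[\S\S1, 3]{Mo}, building on \cite{ALB}.) For good $R$ there is a fully faithful functor $\mathbb M:\mathcal{BT}_n(R)\to\mathcal V_n(R)$, compatible with base change, with a natural isomorphism $\GG(\mathbb M(H))(R)\simeq H(R)$. In Mondal's notation, $\mathbb M(H)=\MM(H^\vee)\{1\}$.
\item\label{B3} (Classical Dieudonn\'e theory; see \cite{Mo} for this formulation.) Over an algebraically closed field $\kappa$ of characteristic $p$, every vector bundle on $\kappa^\syn$ with weights in $\{0,1\}$ comes from a $p$-divisible group $H$, and its reduction modulo $p^n$ is $\mathbb M(H[p^n])$.
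\item\label{B4} (Bhatt--Lurie \cite[Theorem 7.5.6]{BL1}.) $\GG(\OO\{1\})\simeq\mu_{p^n}$.
\end{enumerate}

A map from a smooth formal stack to an \'etale sheaf amounts to a map between their restrictions to $p$-completely smooth $\Z_p$-algebras. So \ref{B1} and \ref{B2} give a map of formal stacks $\mathbb M:\BT_n\to V_n$, which agrees with Mondal's functor on good rings.

\subsection{The equivalence}

\begin{lemma}\label{lem:Miso}
The map $\mathbb M:\BT_n\to V_n$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\kappa$ be algebraically closed. By Theorem~\ref{thm:main}, every object of $V_n(\kappa)$ lifts to a vector bundle on $\kappa^\syn$. So $\mathbb M$ is an equivalence on $\kappa$-points, by \ref{B2} and \ref{B3}.

The ring $\kappa[\epsilon]$ is good. By full faithfulness, the map on tangent complexes is therefore bijective on $\pi_1$ and injective on $\pi_0$. Both complexes have Euler characteristic $0$, so $\mathbb M$ is \'etale. An \'etale map that is an equivalence on groupoids of geometric points is an isomorphism.
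\end{proof}

\begin{lemma}\label{lem:GM=id}
If $R$ is $p$-completely smooth over $\Z_p$ and $H\in\mathcal{BT}_n(R)$, then $\GG(\mathbb M(H))\simeq H$ naturally, as functors on all $p$-nilpotent $R$-algebras.
\end{lemma}
\begin{proof}
We may assume that $\MM=\mathbb M(H)$ lies in $\BT_n^{\GL_h,\mu_r}(R)$. The cocharacter $\mu_r$ is also $1$-bounded for $G'=\mathbb G_a^h\rtimes\GL_h$. Let $Y$ be the fiber of $\BT_n^{G',\mu_r}\to\BT_n^{\GL_h,\mu_r}$ over $\MM$. It has a base point given by $\GL_h\subset G'$, and $\GG(\MM)$ is the automorphism group of that point.

By Theorem~\ref{thm:main}, $Y$ has affine diagonal. By Corollary~\ref{cor:def}, its tangent complex has Tor amplitude in homological degrees $[0,1]$ and Euler characteristic $0$. So $\GG(\MM)$ is an affine quasi-smooth derived formal scheme over $R$, of virtual dimension $0$. Locally it is thus cut out by $a$ equations in a smooth scheme of relative dimension $a$. Its geometric fibers are finite by \ref{B2}, so it is flat and syntomic over $R$.

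Hence $\GG(\MM)$ and $H$ are both formal spectra of good rings. They agree on good $R$-algebras by \ref{B2}, so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dieudonne}]
By gluing and passage to the limit, we may assume that $S=\Spec R$ with $R$ discrete and $p$-nilpotent. Since $V_n$ is smooth, any $\MM\in\mathcal V_n(R)$ is \'etale locally pulled back from a $p$-completely smooth ring. The two lemmas show that $\GG(\MM)$ lies in $\mathcal{BT}_n(R)$, and that $\GG:V_n\to\BT_n$ is inverse to $\mathbb M$.

So $\GG:\mathcal V_n(R)\to\mathcal{BT}_n(R)$ is an additive functor that is an equivalence on underlying groupoids. The space $\Map(\MM,\MM')$ is a retract of $\Aut(\MM\oplus\MM')$, via $f\mapsto\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$ and the lower left entry. This retraction is compatible with additive functors. Hence $\GG$ is fully faithful, and so is an equivalence.

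Finally, for every discrete $R$-algebra $C$, full faithfulness and \ref{B4} give
\[
\GG(\MM^\vee\{1\})(C)=\Map(\MM_C,\OO\{1\})=\Hom(\GG(\MM)_C,\mu_{p^n}).
\]
So $\GG(\MM^\vee\{1\})$ is canonically the Cartier dual of $\GG(\MM)$.
\end{proof}

\end{document}
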